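\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\chain}{\mathcal C}
\newcommand{\invlim}{\underleftarrow{\lim}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Planar embeddings and minima of lifts]{Planar embeddings of chainable continua and minima of lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C25, 54F15, 37B45, 37E05}
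\keywords{planar embeddings, accessible points, chainable continuum, inverse limit space}

\begin{abstract}
We give a short, self-contained proof of a theorem of Anu\v{s}i\'c: for a piecewise monotone, post-critically finite, locally eventually onto map $f\colon I\to I$, any prescribed point of $\invlim(I,f)$ is accessible in some thin planar embedding. The proof needs none of the assumptions on $f$ and applies to any sequence of bonding maps. It therefore also gives the solution of the Nadler--Quinn problem, due to Ammerlaan, Anu\v{s}i\'c, and Hoehn. The main new step is to take the pointwise minimum of several lifts of an interval map.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following problem.

\medskip
\noindent{\bf Problem} (Nadler and Quinn 1972, see \cite[p.~229]{Nadler}){\bf .} Given a point $x$ of a chainable continuum $X$, can one place $X$ in the plane so that $x$ becomes accessible?
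\medskip

Chainable continua are, up to homeomorphism, the inverse limits $\invlim(I,f_i)$ of maps of $I=[0,1]$. A point $x$ of a continuum $X\subset\R^2$ is {\em accessible} if some arc in the plane meets $X$ exactly in $x$. Bing \cite{Bing} showed that chainable continua are planar. In general the embedding has to depend on $x$, because an indecomposable planar continuum always has inaccessible points \cite{Maz}.

Anu\v{s}i\'c, Bruin, and \v{C}in\v{c} \cite[Theorem~7.3]{ABC} gave a positive answer when no coordinate of $x$ lies in a zigzag of the corresponding bonding map. This left open a candidate counterexample proposed by Minc (see Example~\ref{ex:minc}). Anu\v{s}i\'c \cite[Corollary~5.8]{An} settled that example, and more generally all spaces $\invlim(I,f)$ with $f$ piecewise monotone, post-critically finite, and locally eventually onto. Her embeddings are {\em thin}: the image is covered by arbitrarily fine chains of connected open subsets of the plane. Her proof studies the branches of the iterates of $f$ and the zigzags of compositions, factors suitable iterates as $t\circ s$, and regroups the factors so that the theorem of \cite{ABC} applies.

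The whole problem was then solved by Ammerlaan, Anu\v{s}i\'c, and Hoehn in the series \cite{AAH1,AAH2,AAH3}. Their central step \cite[Lemma~4.1]{AAH2} produces a good factor $s$ by altering a given one on selected intervals, using ``bridging lemmas''. A theory of truncations, Mioduszewski's theorem on homeomorphisms of inverse limits, and the Anderson--Choquet embedding theorem complete the argument.

Our aim is a simpler proof of Anu\v{s}i\'c's theorem (Corollary~\ref{cor:main}). It turns out that the dynamical assumptions can be ignored, so we prove the statement for all chainable continua (Theorem~\ref{thm:main}). The proof uses no results from the papers above.

Let us describe the idea. Normalize the bonding maps to be maps of $[-1,1]$ which fix $0$, with $x=(0,0,\ldots)$. To such a map we assign a number, its {\em twist}. A map with small twist can be approximated by an injective path in the upper half-plane which sends $0$ to the origin. So we need new coordinates on $X$ in which twists are small. By the pigeonhole principle, infinitely many compositions of bonding maps factor, up to a small error, through one map $t$. Now observe that
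\[
t\circ s=t\circ s'=f\quad\Longrightarrow\quad t\circ\min\{s,s'\}=f.
\]
In words, the minimum of two lifts of $f$ through $t$ is again a lift. At each level we take the minimum of all the lifts obtained so far. A second use of the pigeonhole principle shows that one of these minima is the coordinate we need.

The new ingredients are this minimum (Lemma~\ref{lem:min}), which replaces the branch analysis of \cite{An} and the bridging lemmas of \cite{AAH2}, and the use of a numerical obstruction which is stable under approximation. The other ingredients are adapted from earlier work. Factoring and regrouping is the strategy of \cite{An}. The twist is a quantitative form of the negative radial departures of \cite{AAH1}, where the normalization also appears. Proposition~\ref{prop:plane} is an approximate version of \cite[Lemma~5.1]{AAH1} (see also \cite[Lemma~7.2]{ABC}) and uses the same idea of traversing the two halves of a graph simultaneously. A discrete scheduling problem of this kind is studied in \cite{BW}. Lemma~\ref{lem:factor} rests on the contour factorization of \cite[Section~3]{AAH1}, and the reduction to finitely many such factors comes from \cite{AAH2,AAH3}. The passage to the limit is the classical one of \cite{Bing,AC}.

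Section~\ref{sec:twist} introduces the twist and contains the planar construction, Section~\ref{sec:lifts} contains the two pigeonhole arguments, and Section~\ref{sec:main} combines them.

\section{Preliminaries}\label{sec:prelim}

All {\em maps} are continuous, and $\|\cdot\|$ is the supremum norm. For a compact interval $Y$ and maps $f_i\colon Y\to Y$, $i\in\N=\{1,2,\ldots\}$, we write
\[
\invlim(Y,f_i)=\{(\xi_0,\xi_1,\ldots): \xi_{i-1}=f_i(\xi_i)\text{ for all } i\in\N\}.
\]
With the product topology this is a {\em continuum}, that is, a non-empty compact connected metrizable space. If all $f_i$ equal $f$, we write $\invlim(Y,f)$.

A {\em chain} is a finite sequence of open sets $\ell_1,\ldots,\ell_q$, its {\em links}, in which $\ell_j$ meets $\ell_k$ exactly when $|j-k|\leq1$. Its {\em mesh} is the largest diameter of a link. An embedding $\nu\colon X\to\R^2$ of a continuum is {\em thin} if $\nu(X)$ is covered by chains of arbitrarily small mesh whose links are connected open subsets of $\R^2$. (Since $\nu(X)$ is connected, the non-empty intersections of the links with $\nu(X)$ then form a chain in $\nu(X)$.)

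Let $J=[-1,1]$ and $\HH=\R\times[0,\infty)$. We identify $u\in\R$ with $(u,0)\in\HH$. We use three classes of maps, each closed under composition:
\begin{itemize}
\item $\cM$ consists of the maps $g\colon J\to J$ with $g(0)=0$,
\item $\cS$ consists of the $s\in\cM$ with $s([-1,0])=[-1,0]$ and $s([0,1])=[0,1]$,
\item $\cE$ consists of the injective maps $E\colon\HH\to\HH$ with $E(0)=0$.
\end{itemize}

Let $x=(x_0,x_1,\ldots)\in X=\invlim(I,f_i)$. Translate the $i$th copy of $I$ by $-x_i$, so that it becomes a subinterval of $J$ containing $0$. Extend each translated bonding map to $J$ by making it constant on either side of this subinterval. The extension does not change the images of the bonding maps, so it does not change the inverse limit. Hence we may assume from now on that
\begin{equation}\label{eq:normal}
X=\invlim(J,f_i),\qquad f_i\in\cM,\qquad x=(0,0,\ldots).
\end{equation}
For $n<k$ put $f_{n,k}=f_{n+1}\circ\cdots\circ f_k$, and let $f_{n,n}$ be the identity. Thus $\xi_n=f_{n,k}(\xi_k)$ for every $\xi\in X$.

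\section{Planar embeddings, twist, and accessibility}\label{sec:twist}

\begin{definition}
For compact intervals $A,B\subset\R$ let
\[
\Delta(A,B)=\min\{\max A-\max B,\ \min A-\min B\}.
\]
The {\em twist} of $g\in\cM$ is
\[
\tw(g)=\sup\big\{\Delta\big(g([a,0]),\,g([0,b])\big): -1\leq a\leq 0\leq b\leq 1\big\}.
\]
\end{definition}

Taking $a=b=0$ shows that $\tw(g)\geq0$. The twist measures how far the image of an interval $[a,0]$ can lie above the image of an interval $[0,b]$, at both ends.

\begin{lemma}\label{lem:twist}
Let $g,h\in\cM$ and $\delta>0$.
\begin{enumerate}
\item If $g\leq h+\delta$ on $[-1,0]$ and $g\geq h-\delta$ on $[0,1]$, in particular if $\|g-h\|\leq\delta$, then $\tw(g)\leq\tw(h)+2\delta$.
\item If $h\in\cS$, then $\tw(g\circ h)=\tw(g)$.
\item If $h\geq0$, then $\tw(g\circ h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), passing from $h$ to $g$ increases each of the two differences defining $\Delta$ by at most $2\delta$. In (2), the sets $h([a,0])$ are exactly the intervals $[a',0]\subset J$, and the sets $h([0,b])$ are exactly the intervals $[0,b']\subset J$. In (3), the intervals $h([a,0])$ and $h([0,b])$ both have left endpoint $0$, so one contains the other. The same is true of their images under $g$, and $\Delta\leq 0$ for nested intervals.
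\end{proof}

\begin{proposition}\label{prop:plane}
If $g\in\cM$ and $\tw(g)<\delta$, then there is $F\in\cE$ such that $|F(u)-g(u)|<5\delta$ for all $u\in J$.
\end{proposition}

\begin{proof}
Extend $g$ continuously to $\R$, with slope $1$ outside $J$. Moving $a$ to the left of $-1$ raises neither endpoint of $g([a,0])$, and moving $b$ to the right of $1$ lowers neither endpoint of $g([0,b])$. Hence $\Delta(g([a,0]),g([0,b]))<\delta$ for all real $a\leq0\leq b$.

{\bf Step 1.} We move two points from $0$ to $-\infty$ and to $+\infty$ so that the value of $g$ at the first never exceeds its value at the second by much. For integers $i,j\geq0$ let
\[
a_i=\max\{u\leq0: g(u)=-i\delta\},\qquad b_j=\min\{u\geq0:g(u)=j\delta\}.
\]
Then $a_0=b_0=0$, $a_i\searrow-\infty$, and $b_j\nearrow\infty$. Moreover, $\min g([a_i,0])=-i\delta$ and $\max g([0,b_j])=j\delta$. So the bound on $\Delta$ for $a=a_{i+1}$, $b=b_{j+1}$ says that at least one of the following holds:
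\begin{itemize}
\item[(L)] $g<g(b_j)+2\delta$ on $[a_{i+1},0]$,
\item[(R)] $g>g(a_i)-2\delta$ on $[0,b_{j+1}]$.
\end{itemize}
Start at $(a_0,b_0)$. From $(a_i,b_j)$ move linearly, in one unit of time, to $(a_{i+1},b_j)$ if (L) holds, or to $(a_i,b_{j+1})$ if (R) holds. If both hold, increase the smaller index (either one if $i=j$). Since $g\leq1$ on $(-\infty,0]$ and $g\geq-1$ on $[0,\infty)$, (L) holds whenever $j\delta\geq1$, and (R) holds whenever $i\delta\geq1$. Therefore neither index is eventually constant. The position $(a(r),b(r))$ at time $r\geq0$ thus has monotone, unbounded coordinates, and
\[
g(a(r))<g(b(r))+2\delta .
\]

{\bf Step 2.} By uniform continuity, choose $0<\eta<\delta$ such that $g$ varies by less than $\delta/2$ on every interval of length $\eta$. For $r\geq0$ put
\[
h(r)=\frac{\eta r}{1+r},\qquad \rho(-r)=a(r)-h(r),\qquad \rho(r)=b(r)+h(r).
\]
Then $\rho$ is an increasing homeomorphism of $\R$ fixing $0$, and $G=g\circ\rho$ satisfies $G(-r)<G(r)+3\delta$. Hence $R(r)=\max\{G(r),\,G(-r)+h(r)\}$ satisfies $0\leq R(r)-G(r)<4\delta$. Define a map $\Phi\colon\HH\to\HH$ by
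\[
\Phi(r\cos\pi\lambda,\ r\sin\pi\lambda)=\big(\lambda G(-r)+(1-\lambda)R(r),\ h(r)\big)
\]
for $r\geq0$ and $0\leq\lambda\leq1$, see Figure~\ref{fig:Phi}. It is well defined and continuous at the origin, which it fixes, because $G(0)=R(0)=h(0)=0$. It is injective because $h$ is strictly increasing and $G(-r)<R(r)$ for $r>0$. Taking $\lambda=0$ and $\lambda=1$ gives $|\Phi(u)-G(u)|<5\delta$ for all $u\in\R$. So $F(u,v)=\Phi(\rho^{-1}(u),v)$ is as required.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[very thick] (-2.3,0)--(2.3,0);
\foreach \s in {0.5,1,1.5,2} {\draw (\s,0) arc (0:180:\s);}
\fill (0,0) circle (0.06);
\node[below] at (0,-0.05) {\small $0$};
\draw[->] (2.6,1)--(3.6,1);
\node[above] at (3.1,1) {\small $\Phi$};
\begin{scope}[xshift=6cm]
\draw[dashed] (-2.1,0)--(2.1,0);
\draw[very thick] (-1.7,2.2)--(-1.6,2)--(-1.4,1.5)--(0.2,1)--(-0.8,0.5)--(0,0)--(0.5,0.5)--(0.9,1)--(-0.4,1.5)--(1.6,2)--(1.8,2.2);
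\draw (-0.8,0.5)--(0.5,0.5);
\draw (0.2,1)--(0.9,1);
\draw (-1.4,1.5)--(-0.4,1.5);
\draw (-1.6,2)--(1.6,2);
\fill (0,0) circle (0.06);
\node[below] at (0,-0.05) {\small $0$};
\end{scope}
\end{tikzpicture}
\caption{The map $\Phi$ sends semicircles to horizontal segments. The picture on the right is stretched vertically.}
\label{fig:Phi}
\end{figure}

The next example, which is not needed later, shows that composing bonding maps is not enough to make the twist small.

\begin{example}\label{ex:minc}
Rescaled to $J$, Minc's map (see \cite{An}) is the odd map $f$ with $f(0)=0$, $f(\frac19)=\frac13$, $f(\frac13)=-1$, $f(1)=1$, which is linear in between. Minc asked about the point $(0,0,\ldots)$. For every $n\in\N$ we have $f^n([-3^{-n},0])=[-\frac13,1]$ and $f^n([0,3^{-n}])=[-1,\frac13]$, so $\tw(f^n)\geq\frac23$.
\end{example}

\section{Factorizations and minima of lifts}\label{sec:lifts}

\begin{lemma}\label{lem:factor}
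Let $\eps>0$, and let $g_k\in\cM$ be given for infinitely many $k\in\N$. Then there are $t\in\cM$, an infinite set $K$ of these indices, and maps $s_k\in\cS$ such that $\|g_k-t\circ s_k\|<\eps$ for all $k\in K$.
\end{lemma}

\begin{proof}
Fix an integer $N>2/\eps$, and let $V=\{j/N: j=-N,\ldots,N\}$. Every map in $\cM$ is at distance less than $\eps$ from a piecewise linear $w\in\cM$ whose values at its vertices lie in $V$ (we count $-1,0,1$ as vertices). By the pigeonhole principle, it suffices to write every such $w$ as $t\circ s$, with $s\in\cS$ and with $t$ taken from a finite subset of $\cM$ which depends only on $N$. The two halves of $J$ can be treated separately and in the same way, so we consider $[0,1]$.

We claim that for each vertex $c\geq0$ we have $w|_{[0,c]}=t\circ s$, where $s$ maps $[0,c]$ onto $[0,L]$ for an integer $L\leq N\diam w([0,c])$, $s(0)=0$, and $t\colon[0,L]\to J$ takes values in $V$ at the integers and is linear in between.

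We use induction on the vertex $c$. If $w$ is constant on $[0,c]$, take $L=0$. Otherwise let $c'<c$ be the first point of $[0,c]$ which $w$ sends to an endpoint of $W=w([0,c])$. It is a vertex, and $w([0,c'])$ misses the other endpoint of $W$, so it is shorter than $W$ by at least $1/N$. Take $L,s,t$ for $c'$. The value $w(c')$ is not taken on $[0,c')$, so neither is the value $s(c')$, and this forces $s(c')=L$. Extend $t$ to map $[L,L+1]$ linearly onto $W$, and put $s=(t|_{[L,L+1]})^{-1}\circ w$ on $[c',c]$. Since $w([c',c])=W$, this proves the claim.

Finally, take $c=1$ and rescale $[0,L]$ to $[0,1]$. (If $L=0$, let $t=0$ and let $s$ be the identity.) Since $L\leq2N$, only finitely many maps $t$ occur.
\end{proof}

The following lemma is the main step. It concerns the system \eqref{eq:normal}. Note that $\delta$ may be chosen after $t$.

\begin{lemma}\label{lem:min}
Let $n\geq0$, $\eps>0$, and $t\in\cM$. Suppose that for every $k$ in an infinite set $K$ of integers greater than $n$ there is $s_k\in\cS$ with $\|f_{n,k}-t\circ s_k\|<\eps$. Then for every $\delta>0$ there are $m>n$ and $p\in\cM$ such that
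\begin{enumerate}
\item $\|f_{n,m}-t\circ p\|<\eps$, and
\item $\tw(p\circ f_{m,k})<\delta$ for infinitely many $k>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in K$ define $\mu_k\in\cM$ as the pointwise minimum
\[
\mu_k=\min\{s_j\circ f_{j,k}: j\in K,\ j\leq k\}.
\]
By Lemma~\ref{lem:factor} there are $\tau\in\cM$, an infinite set $K'\subset K$, and $\sigma_k\in\cS$ such that $\|\mu_k-\tau\circ\sigma_k\|<\delta/3$ for $k\in K'$. Let $m=\min K'$ and $p=\mu_m$.

For each $u\in J$ we have $p(u)=s_j(f_{j,m}(u))$ for some $j$. So $t(p(u))$ differs by less than $\eps$ from $f_{n,j}(f_{j,m}(u))=f_{n,m}(u)$. This proves (1).

For (2), let $k\in K'$ with $k>m$. Write $f=f_{m,k}$ and $f^+=\max\{f,0\}$. On $[-1,0]$ we have $p\leq s_m\leq0=p(0)$, and therefore $p\circ f\leq \mu_m\circ f^+$ on all of $J$. Also $p\circ f\geq\mu_k$, because $p\circ f$ is the minimum of those maps defining $\mu_k$ for which $j\leq m$. Consequently,
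\[
\tau\circ\sigma_k-\delta/3\ \leq\ p\circ f\ \leq\ \tau\circ\sigma_m\circ f^++\delta/3 .
\]
Let $h\in\cM$ equal $\sigma_m\circ f^+$ on $[-1,0]$ and $\sigma_k$ on $[0,1]$. Then $h\geq0$, so parts (1) and (3) of Lemma~\ref{lem:twist} give
\[
\tw(p\circ f)\leq\tw(\tau\circ h)+2\delta/3=2\delta/3<\delta.\qedhere
\]
\end{proof}

\section{Arbitrary bonding maps}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f_i\colon I\to I$, $i\in\N$, be any maps, and let $x\in X=\invlim(I,f_i)$. Then there is a thin embedding $\nu\colon X\to\R^2$ with $\nu(X)\subset\HH$ and $\nu(x)=0$. In particular, $\nu(x)$ is accessible.
\end{theorem}

\begin{proof}
Assume \eqref{eq:normal}. We obtain $\nu$ as the limit of maps
\[
\nu_i\colon X\to\HH,\qquad \nu_i(\xi)=E_i(p_i(\xi_{n_i})).
\]
Here $E_i\in\cE$, $p_i\in\cM$, and $n_0<n_1<\cdots$ are chosen inductively, together with numbers $\delta_i,\eta_i>0$, so that
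\begin{itemize}
\item[(a)] $\tw(p_i\circ f_{n_i,k})<\delta_i$ for infinitely many $k>n_i$,
\item[(b)] $|E_i(z)-E_i(u)|<\eta_i$ whenever $z\in\HH$, $u\in J$, and $|z-u|<16\delta_i$.
\end{itemize}
Start with $E_0$ the identity, $p_0=0$, $n_0=0$, $\delta_0=1$, and $\eta_0=16$. Suppose that stage $i$ is complete, and write $n=n_i$.

{\bf The next arc.} Choose $\eps>0$ such that for $u,v\in J$ with $|u-v|<4\eps$,
\begin{equation}\label{eq:eps}
|p_i(u)-p_i(v)|<\delta_i\quad\text{and}\quad|f_{j,n}(u)-f_{j,n}(v)|<2^{-i}\ \text{ for all } j\leq n.
\end{equation}
Apply Lemma~\ref{lem:factor} to the maps $f_{n,k}$, with $k$ as in (a). We get $t\in\cM$, an infinite set $K$, and $s_k\in\cS$ with $\|f_{n,k}-t\circ s_k\|<\eps$ for $k\in K$. For any $k\in K$, Lemma~\ref{lem:twist} and \eqref{eq:eps} give
\[
\tw(p_i\circ t)=\tw(p_i\circ t\circ s_k)\leq\tw(p_i\circ f_{n,k})+2\delta_i<3\delta_i .
\]
By Proposition~\ref{prop:plane} there is $F\in\cE$ with $|F(u)-p_i(t(u))|<15\delta_i$ for all $u\in J$. Put $E_{i+1}=E_i\circ F$.

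{\bf The next chain.} Divide $J$ into consecutive non-degenerate closed intervals $A_1,\ldots,A_q$ with $\diam t(A_l)<\eps$ and $\diam E_{i+1}(A_l)<2^{-i}$ for all $l$. Since $E_{i+1}$ is injective, there is a positive $\eta_{i+1}\leq\eta_i/2$ such that the open $2\eta_{i+1}$-neighbourhoods in $\R^2$ of the arcs $E_{i+1}(A_l)$ form a chain $\chain_i$. Its links are connected, and its mesh is at most $2^{-i}+4\eta_{i+1}$. By continuity of $E_{i+1}$ and compactness of $J$, choose $\delta_{i+1}$ so that (b) holds for $i+1$.

{\bf The next coordinate.} Lemma~\ref{lem:min}, with $\delta=\delta_{i+1}$, gives $n_{i+1}>n$ and $p_{i+1}\in\cM$ such that (a) holds for $i+1$ and
\begin{equation}\label{eq:lift}
|t(p_{i+1}(\xi_{n_{i+1}}))-\xi_n|<\eps\quad\text{for all }\xi\in X.
\end{equation}
This completes the induction. In the rest of the proof, $n,\eps,t,F$, and $A_l$ refer to the step from $i$ to $i+1$.

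{\bf The limit.} Let $\xi\in X$ and $u=p_{i+1}(\xi_{n_{i+1}})$. By \eqref{eq:eps} and \eqref{eq:lift},
\[
|F(u)-p_i(\xi_n)|\leq|F(u)-p_i(t(u))|+|p_i(t(u))-p_i(\xi_n)|<16\delta_i,
\]
so (b) gives $|\nu_{i+1}(\xi)-\nu_i(\xi)|<\eta_i$. Hence the maps $\nu_i$ converge uniformly to a map $\nu\colon X\to\HH$, with $\nu(x)=0$ and $|\nu(\xi)-\nu_{i+1}(\xi)|<2\eta_{i+1}$. In particular, if $u\in A_l$, then $\nu(\xi)$ lies in the $l$th link of $\chain_i$. So the chains $\chain_i$ cover $\nu(X)$, and their meshes tend to $0$.

Suppose that $\nu(\xi)=\nu(\xi')$. As $\chain_i$ is a chain, the points $u$ and $u'=p_{i+1}(\xi'_{n_{i+1}})$ lie in equal or adjacent intervals $A_l$. So $|t(u)-t(u')|<2\eps$, and \eqref{eq:lift} gives $|\xi_n-\xi'_n|<4\eps$. By \eqref{eq:eps}, $|\xi_j-\xi'_j|<2^{-i}$ for all $j\leq n_i$. Letting $i\to\infty$, we get $\xi=\xi'$.

Since $X$ is compact, it follows that $\nu$ is a thin embedding. The segment from $(0,-1)$ to $(0,0)$ meets $\nu(X)\subset\HH$ only in $\nu(x)$.
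\end{proof}

Theorem~\ref{thm:main} contains \cite[Theorem~5.2]{An} and \cite[Theorem~1.1]{AAH3}. To state the main result of \cite{An}, recall that $f\colon I\to I$ is {\em piecewise monotone} if $I$ splits into finitely many intervals on which $f$ is strictly monotone. Such a map is {\em post-critically finite} if $0$, $1$, and the turning points all have finite orbits. It is {\em locally eventually onto} if each non-degenerate interval is mapped onto $I$ by some iterate.

\begin{corollary}[{Anu\v{s}i\'c \cite[Corollary~5.8]{An}}]\label{cor:main}
Suppose that $f\colon I\to I$ is piecewise monotone, post-critically finite, and locally eventually onto. Then each point of $\invlim(I,f)$ is accessible in some thin planar embedding of $\invlim(I,f)$. This applies in particular to each point of Minc's continuum.
\end{corollary}

\begin{proof}
Take $f_i=f$ for all $i$ in Theorem~\ref{thm:main}.
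\end{proof}

\end{document}
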